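\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\git}{/\!\!/}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
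\newcommand{\tM}{\widetilde M}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{The Conner conjecture for motives of quotients by reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Oliver's solution of the Conner conjecture, the quotient of a contractible complex affine variety by a reductive group $G$ is contractible. We determine the primes at which the motivic form of this statement holds. The quotient of every $\bA^1$-contractible smooth affine $G$-variety has the $p$-local motive of a point if and only if $p$ does not divide the order of the Weyl group $N_G(T)/T$. Thus the integral statement holds for tori and for no other group: for example, it fails for $\bZ/2$ and for $\SL_2$. For tori we also treat singular schemes and fixed loci.
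\end{abstract}
\maketitle

\centerline{\bf Table of contents}
\vskip .2cm
1. Introduction
\vskip .1cm
2. Transfers and equivariant neighborhoods
\vskip .1cm
3. Torus actions
\vskip .1cm
4. Reduction to the normalizer of a maximal torus
\vskip .1cm
5. A finite spectrum that vanishes on a torsor
\vskip .1cm
6. From spectra to invariant hypersurfaces
\vskip .1cm
7. Applications to the Conner conjecture

\section{\bf Introduction}

The Conner conjecture \cite{Co}, proved by Oliver \cite{O76}, says that the orbit space of a compact Lie group acting on a Euclidean space is contractible. It can be deduced from Smith theory, a transfer for orbit spaces, and the fact that $G/N$ has Euler characteristic $1$, where $N$ is the normalizer of a maximal torus: see \cite{O82}. Kraft, Petrie and Randall \cite{KPR} obtained from it that the quotient $X\git G$ of a contractible complex affine variety by a reductive group is contractible. This concerns the space of complex points, which does not determine the algebraic cycles on $X\git G$. The motivic form of the conjecture asks whether $X\git G$ has the motive of a point when $X$ is $\bA^1$-contractible.

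Some of the topological ingredients have motivic counterparts. The Euler characteristic of $G/N$ and the resulting splitting principles are studied by Levine \cite{L19}, Ananyevskiy \cite{An}, and Joshua and Pelaez \cite{JP}. Haution \cite{Ha} has developed a Smith theory which recovers the mod $p$ motivic cohomology of the fixed locus of $(\mu_p)^n$ from Borel equivariant cohomology. These results deal with torsors and Borel constructions. They do not reach the singular quotient $X\git G$, for which we know of no earlier answer to the question.

{\it The main result of this paper, Theorem \ref{main}, answers the question for every complex reductive group $G$, connected or not, and every prime $p$. The quotients of all $\bA^1$-contractible smooth affine $G$-varieties have trivial $p$-local motive exactly when $p$ does not divide the order of $W=N_G(T)/T$.} At these primes, passing to quotients preserves all equivariant maps of smooth affine varieties that are isomorphisms on motives. At each of the other primes we construct an $\bA^1$-contractible invariant hypersurface in a representation whose quotient has nonzero $p$-torsion in its reduced motivic cohomology.

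The paper is arranged as follows. Section 2 contains the tools for comparing quotients. Section 3 treats tori, and section 4 reduces the general case to that of a torus when $p\nmid |W|$. The counterexamples come from a periodicity map on the cofiber of $\tau$, which is constructed in section 5 and turned into a smooth variety in section 6. Section 7 assembles these results.

We use the following terminology. All fields have characteristic $0$, schemes are separated and of finite type, and varieties need not be connected. $\Lambda$ denotes a subring of $\mathbb Q$. $\DM(S,\Lambda)$ denotes the category of cdh-motives of \cite{CD}. It has the six operations, satisfies localization and continuity, and agrees with Voevodsky's category over a field. For a scheme $a\colon X\to \Spec K$, the motive $M(X)$ is compact with dual $a_*\Lambda$. It is $\bA^1$-invariant and satisfies the K\"unneth formula, the Thom isomorphism, and excision for Nisnevich and abstract blow-up squares. We write $M(X,Y)=\cone(M(Y)\to M(X))$, and $\tM(X)$ for the fiber of $M(X)\to\Lambda$. A map is a {\it $\Lambda$-equivalence} if it induces an isomorphism of motives, and $X$ is {\it $\Lambda$-acyclic} if $\tM(X)=0$. Since $H^{a,b}(U,\Lambda)=0$ for $U$ smooth and $a>b+\dim U$, any two compact motives $A$, $A'$ over a field satisfy
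\begin{equation}\label{vanish}
\Hom(A,A'(n)[2n])=0\quad\text{for } n\gg0.
\end{equation}
$\SH(S)$ denotes the stable motivic homotopy category, $\one$ its unit, and $\cE\{w\}=\cE\wedge(\bP^1)^{\wedge w}$.

\section{\bf Transfers and equivariant neighborhoods}

Throughout this section $H$ is a reductive group over a field $K$.

\begin{lemma}\label{transfer}
Let $H'\subset H$ be an open subgroup whose index $d$ is invertible in $\Lambda$. Then $M(X\git H)$ is a retract of $M(X\git H')$, naturally in the affine $H$-scheme $X$.
\end{lemma}
\begin{proof}
Summation over the cosets defines a morphism $X\git H\to\Sym^d(X\git H')$. By \cite[Theorem 6.8]{SV} it induces a map $M(X\git H)\to M(X\git H')$. Its composite with the projection is multiplication by $d$.
\end{proof}

An $H$-map $X'\to X$ of affine schemes is {\it strongly \'etale} if $X'\git H\to X\git H$ is \'etale and $X'$ is the pull-back of $X$ along it. The next lemma is a form of Luna's slice theorem: compare \cite{Lu} and \cite[section 2]{Ho}.

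\begin{lemma}\label{nbhd}
Let $X$ be a smooth affine $H$-variety and $A\subset X$ a smooth closed invariant subvariety with normal bundle $\nu$. There are a smooth affine $H$-variety $X'\supset A$ and strongly \'etale maps $X\leftarrow X'\to\nu$ which are the identity on $A$, and under which the inverse image of $A$ is $A$.
\end{lemma}
\begin{proof}
Embed $X$ in a representation $V$. Exact sequences of equivariant vector bundles on $A$ split. So we may regard the normal bundle $\nu'$ of $A$ in $V$ as a subbundle of $A\times V$, and choose a projection $\nu'\to\nu$. Map $\nu'$ to $V$ by $(a,v)\mapsto a+v$ and put $X'=X\times_V\nu'$. The maps $X'\to X$ and $X'\to\nu'\to\nu$ are the identity on $A$ and are \'etale along $A$. By Luna's fundamental lemma \cite{Lu}, they are strongly \'etale on a saturated neighborhood of $A$. There $A$ is open and closed in both of its inverse images. Disjoint closed invariant subsets are separated by invariant functions, so it remains only to invert a suitable invariant function equal to $1$ on $A$.
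\end{proof}

For a point $s$ of $X\git H$, not necessarily closed, let $O_s$ denote the closed orbit in the fiber over $s$. It is a geometrically homogeneous variety over the residue field $\kappa(s)$, and it need not have a rational point.

\begin{proposition}\label{fiberwise}
Let $X$ and $Z$ be affine $H$-varieties, with $X$ smooth. Suppose that $(O_s\times Z)\git H$ is $\Lambda$-acyclic over $\kappa(s)$ for every point $s$ of $S=X\git H$. Then $q\colon (X\times Z)\git H\to S$ is a $\Lambda$-equivalence.
\end{proposition}
\begin{proof}
It suffices to show that $\Lambda\to q_*\Lambda$ is an isomorphism in $\DM(S,\Lambda)$. By continuity, localization and noetherian induction, this may be checked after pull-back to each point $s$. Let $A$ be the closure of $O_s$ in $X$, and let $i\colon S_0=A\git H\to S$ be the inclusion. The generic fiber of $A\to S_0$ is $O_s$, so the image of the singular locus of $A$ is a closed set missing $s$. After shrinking $S$ we may therefore assume that $A$ is smooth. By Lemma \ref{nbhd} and smooth base change, we may then assume that $X$ is a vector bundle over $A$.

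We now use the contraction argument familiar from sheaf theory. The bundle structure gives a retraction $r\colon S\to S_0$ and a map $m\colon\bA^1\times S\to S$ over $S_0$, with $m_1=\mathrm{id}$ and $m_0=ir$. Put $\cF=q_*\Lambda$ and $\cG=j_!j^*\cF$, where $j$ is the open complement of $i$. As $m$ lifts to $(X\times Z)\git H$, there is a base change map $m^*\cF\to \mathrm{pr}^*\cF$ which is the identity over $1\in\bA^1$. It induces a map $m^*\cG\to\mathrm{pr}^*\cG$, because $m^*\cG$ vanishes on $\bA^1\times S_0$. Consider the endomorphism
\[
r_*\cG\to r_*m_*m^*\cG=r_*\mathrm{pr}_*m^*\cG\to r_*\mathrm{pr}_*\mathrm{pr}^*\cG\cong r_*\cG .
\]
The last isomorphism is given by restriction to any rational point of $\bA^1$. Restricting to $1$ shows that the endomorphism is the identity, and restricting to $0$ shows that it is zero. Hence $r_*\cG=0$, that is, $i^*\cF\cong r_*\cF$. By homotopy invariance, $r_*\cF$ is the direct image of $\Lambda$ under $(A\times Z)\git H\to S_0$. Its pull-back to the generic point $s$ is dual to $M((O_s\times Z)\git H)=\Lambda$.
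\end{proof}

Suppose that $H$ acts on a closed invariant subvariety $A\subset X$ with finite stabilizers. The orbits in $A$ have maximal dimension, so $A$ is the full inverse image of $A\git H$. We put
\[
\theta(X,A)=M(X\git H,\ X\git H-A\git H).
\]

\begin{lemma}\label{purity}
If, in addition, $X$ and $A$ are smooth and affine, then $\theta(X,A)\cong\theta(\nu,A)$. This isomorphism is natural for $H$-maps transversal to $A$.
\end{lemma}
\begin{proof}
Let $D_AX=\Spec\cO(X)[t,I/t]$ be the deformation to the normal bundle, where $I$ is the ideal of $A$. The fibers over $1$ and $0$ give natural maps $\theta(X,A)\to\theta(D_AX,A\times\bA^1)\leftarrow\theta(\nu,A)$. To see that they are isomorphisms we may assume $X=\nu$, by Lemma \ref{nbhd} and Nisnevich excision. In that case $D_AX=\nu\times\bA^1$.
\end{proof}

\section{\bf Torus actions}

\begin{theorem}\label{torus}
Let $T$ be a split torus over a field $K$, and let $f\colon X\to Y$ be a $T$-map of affine schemes, possibly singular. If $f$ is a $\Lambda$-equivalence, then so are
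\begin{enumerate}[\rm(i)]
\item the map of fixed loci $X^T\to Y^T$, and
\item the map $X\git D\to Y\git D$, for every closed subgroup $D\subset T$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $X\git D=(X\times T/D)\git T$, it suffices to prove (ii) for the whole torus. By induction on the rank we may assume $T=\Gm$. We will prove that $f\git D$ is a $\Lambda$-equivalence in the following two cases, and that $f^D$ is one in case (b):
\begin{enumerate}[\rm(a)]
\item $D=\mu_\ell$ for a prime $\ell$;
\item $D=\Gm$, and every stabilizer on $X$ and $Y$ is trivial or equal to $\Gm$.
\end{enumerate}
This is enough. Indeed, choose $\mu_e$ containing all finite stabilizers. Repeated use of (a) shows that $f/\mu_e$ is a $\Lambda$-equivalence. The action of $\Gm/\mu_e$ then falls under (b), and its reduced fixed loci are the original ones.

In both cases $D$ acts freely outside $X^D$. Let $D$ act on $\bA^n$ by scalars, and put $B_n=(\bA^n-0)/D$ and $X_n=(X\times(\bA^n-0))/D$. Define
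\[
\Theta_n(X)=\cone\bigl(M(X_n,X^D\times B_n)\to M(X\git D,X^D)\bigr).
\]
Let $\sigma$, $\phi$ and $\Theta_n$ denote the cones of $M(f\git D)$, $M(f^D)$ and $\Theta_n(X)\to\Theta_n(Y)$. As the action of $D$ extends to $\Gm$, the bundles $X_n$ and $Y_n$ over $B_n$ are Zariski locally trivial, compatibly with $f$. So $X_n\to Y_n$ is a $\Lambda$-equivalence, and we obtain a distinguished triangle
\[
\phi\otimes\tM(B_n)[1]\to\sigma\to\Theta_n .
\]
By Lemma \ref{error} below, $\Theta_n$ is the cone of a map $A(n)[2n]\to A'(n)[2n]$, where the compact motives $A$ and $A'$ do not depend on $n$. By \eqref{vanish}, the map $\sigma\to\Theta_n$ is zero for $n\gg0$, so that
\begin{equation}\label{split}
\phi\otimes\tM(B_n)[1]\cong\sigma\oplus\Theta_n[-1].
\end{equation}
In case (b) we have $B_n=\bP^{n-1}$. In case (a), $B_n$ is the $\Gm$-torsor of $\cO(-\ell)$ on $\bP^{n-1}$, and the Gysin triangle gives
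\[
\tM(B_n)[1]\cong\Lambda(n)[2n]\oplus\bigoplus_{i=1}^{n-1}\Lambda/\ell\,(i)[2i].
\]
Put $\psi=\phi/\ell$ in case (a) and $\psi=\phi[1]$ in case (b), and take $n=2m$. Then $\psi(m)[2m]$ is a summand of \eqref{split}. For $m\gg0$, \eqref{vanish} shows that there are no nonzero maps $\sigma\to\psi(m)[2m]$ or $\psi(m)[2m]\to\Theta_{2m}[-1]$. Hence $\psi=0$. The left side of \eqref{split} is now $\phi(n)[2n]$ or $0$. For $n\gg 0$ it receives no nonzero map from its summand $\sigma$, so $\sigma=0$.
\end{proof}

\begin{lemma}\label{error}
In cases {\rm(a)} and {\rm(b)} there is a compact motive $A$ such that $\Theta_n(X)\cong A(n)[2n]$ for all $n\geq1$.
\end{lemma}
\begin{proof}
Write $S=X\git D$, $F=X^D$ and $C=(X\times\bA^n)\git D$. Scaling $\bA^n$ shows that $M(C)=M(S)$.

(a) Let $\overline C=(X\times\bP^n)/D$ and $\partial=\overline C-C$. Excision and homotopy invariance give
\[
M(S,X_n)\cong M(C,C-S)\cong M(\overline C,\overline C-S)\cong M(\overline C,\partial),
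\]
naturally in $X$. Since $\overline C$ is proper over $S$, the dual of this motive is $a_*\rho_!\Lambda$, where $\rho\colon C\to S$ and $a\colon S\to\Spec K$. Comparing with the same formula for $F$, we find that the dual of $\Theta_n(X)$ is $a_*j_!j^*\rho_!\Lambda$, where $j\colon S-F\to S$. Over $S-F$ the map $\rho$ is a vector bundle of rank $n$, so $j^*\rho_!\Lambda=\Lambda(-n)[-2n]$. Thus we may take $A=M(S,F)$.

(b) Let $X^+$ and $X^-$ be the closed sets of points $x$ for which $tx$ has a limit as $t\to0$ and as $t\to\infty$, respectively. The quotient
\[
P=\bigl((X\times\bA^n)-(X^-\times0)\bigr)/\Gm
\]
is the Proj of the part of $\cO(X\times\bA^n)$ of nonnegative degree. It is projective over $C$ and is an isomorphism over $C-F$. The inverse image of $F$ is $P^+=((X^+\times\bA^n)-F)/\Gm$. Hence $M(P,P^+)\cong M(C,F)=M(S,F)$. Moreover, the action contracts $X^+$ to $F$, so $M(X_n,F\times B_n)=M(X_n,X^+_n)$.

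Now $P$ is the union of the open subsets $X_n$ and $((X-X^-)\times\bA^n)/\Gm$. The second is a vector bundle of rank $n$ over $(X-X^-)/\Gm$, whose zero section is $P-X_n$. The same description applies to $P^+$. By excision and the Thom isomorphism, we may take $A=M((X-X^-)/\Gm,\,(X^+-F)/\Gm)$.
\end{proof}

\section{\bf Reduction to the normalizer of a maximal torus}

In this section $G$ is a complex reductive group with maximal torus $T$, normalizer $N$ and $W=N/T$. We fix a prime $p\nmid|W|$ and put $\Lambda=\bZ_{(p)}$. For a reductive group $H$ we let $\cT_H$ denote its variety of maximal tori. Thus $\cT_G=G/N$, and the Euler characteristic $\chi(\cT_H)$ is $1$.

\begin{theorem}\label{normalizer}
For every smooth affine $G$-variety $X$, the map $X\git N\to X\git G$ is a $\Lambda$-equivalence.
\end{theorem}

A field is {\it $p$-special} if its absolute Galois group is a pro-$p$ group. Every field has a $p$-special extension which is a union of finite extensions of degree prime to $p$. By continuity and transfer, $\Lambda$-acyclicity may be checked over such an extension. The proof uses Lemmas \ref{toral} and \ref{points}, which follow it.

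\begin{proof}
We have $X\git N=(X\times\cT_G)\git G$. By Proposition \ref{fiberwise}, it suffices to prove that $O\git N$ is $\Lambda$-acyclic for every geometrically homogeneous affine $G$-variety $O$ over a field $K\supset\bC$. We may assume that $K$ is $p$-special.

{\it Suppose first that $O$ has a rational point}, so that $O=G/H$. The group $H$ is reductive by Matsushima's criterion, and $O\git N=\cT_G\git H$. We claim that
\begin{equation}\label{twotori}
(\cT_G\times\cT_H)\git H\to\cT_G\git H
\end{equation}
is a $\Lambda$-equivalence. We apply Proposition \ref{fiberwise} to the group $H$. Let $s$ be a point of the target, and work over a $p$-special extension $K'$ of $\kappa(s)$ as above. The closed $H$-orbit $O_s\subset\cT_G$ corresponds to a closed $G$-orbit $\widetilde O\subset O\times\cT_G$. By Lemma \ref{points}(i), $\widetilde O$ has a $K'$-point of the form $(x,T)$, with stabilizer $G_x\cap N$. The fiber of $G\times^H\cT_H\to O$ over $x$ is $\cT_{G_x}$. Therefore
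\[
(O_s\times\cT_H)\git H=\bigl(\widetilde O\times_O(G\times^H\cT_H)\bigr)\git G=\cT_{G_x}\git(G_x\cap N),
\]
which is $\Lambda$-acyclic by Lemma \ref{toral}. This proves the claim. The source of \eqref{twotori} is $\cT_G\git N_H(S)$, for a maximal $K$-torus $S$ of $H$. It is $\Lambda$-acyclic, again by Lemma \ref{toral}, and hence so is $O\git N$.

{\it In general}, the case just treated applies over $\overline K$, and gives $\chi(O\git N)=1$. By Lemma \ref{points}(ii), $O\git N$ has a $K$-point. By Lemma \ref{points}(i), so does $O$, and we are in the first case.
\end{proof}

\begin{lemma}\label{toral}
Let $K\supset\bC$ be $p$-special, and let $H'\subset H\subset G_K$ be closed subgroups. Suppose that $H$ is reductive and that the identity component of $H'$ is a torus. Then $\cT_H\git H'$ is $\Lambda$-acyclic.
\end{lemma}
\begin{proof}
Call a group {\it $p$-toral} if it is an extension of a finite $p$-group by a torus. If such a group $D$ acts on a variety $Z$ over $\overline K$, additivity of the Euler characteristic gives $\chi(Z^D)\equiv\chi(Z)$ modulo $p$. As $\chi(G/T)=|W|$, a $p$-toral subgroup of $G_{\overline K}$ fixes a point of $G/T$. {\it It lies in a maximal torus, and is therefore commutative.} It follows that the Weyl group of $H^\circ$ has order prime to $p$. Note also that every $K$-torus of $G_K$ is split, since the Galois group acts on the characters of a maximal torus through $W$. In particular $H^\circ$ is split.

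For a maximal $K$-torus $S$ of $H$, the Bruhat decomposition shows that $M(H^\circ/S)$ is a sum of motives $\Lambda(i)[2i]$. By Lemma \ref{transfer}, $M(\cT_H)$ is a retract of it, and hence is also such a sum. The number of summands is $\chi(\cT_H)=1$. So $\cT_H$ is $\Lambda$-acyclic.

The number of Sylow $p$-subgroups of $\pi_0(H')(\overline K)$ is prime to $p$, so one of them is Galois stable. Let $D\subset H'$ be its inverse image. Over $\overline K$ the group $D$ fixes a point of $\cT_H$, that is, it normalizes a maximal torus of $H$. Together they generate a $p$-toral group, so $D$ centralizes this torus. Consequently a maximal $K$-torus $S$ of the centralizer of $D$ in $H$ is maximal in $H$.

The automorphisms of $H^\circ$ which fix $S$ pointwise form the split torus $S/Z(H^\circ)$. Thus $D$ acts on $\cT_H$ through a subgroup of a split torus that acts on $\cT_H$. Theorem \ref{torus} shows that $\cT_H\git D$ is $\Lambda$-acyclic, and Lemma \ref{transfer} completes the proof.
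\end{proof}

\begin{lemma}\label{points}
Let $K\supset\bC$ be $p$-special.
\begin{enumerate}[\rm(i)]
\item If $O$ is an affine $N$-variety over $K$, the closed orbit above any $K$-point of $O\git N$ has a $K$-point.
\item A $K$-variety without $K$-points has Euler characteristic divisible by $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The geometric points of the fiber of $O\git T\to O\git N$ form a $W$-orbit, whose cardinality is prime to $p$. One of them is therefore rational. The closed $T$-orbit above it is a torsor under a split torus, so it has a $K$-point. The $N$-orbit of that point is closed.

(ii) In characteristic $0$, $\chi$ agrees with the compactly supported Euler characteristic. By additivity and induction on the dimension, it suffices to treat a smooth variety $U$ with a smooth projective compactification $\overline U$. Every zero-cycle on $\overline U$ can be moved into $U$, so it has degree divisible by $p$. Taking the top Chern class gives $p\mid\chi(\overline U)$. The boundary has no $K$-point, so $p\mid\chi(\overline U-U)$ by induction.
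\end{proof}

\section{\bf A finite spectrum that vanishes on a torsor}

From now on $p$ is any prime, and motives have integer coefficients unless we say otherwise. We consider a group $\Gamma$, a $\Gamma$-torsor $E\to B$ over $\bC$, and a smooth projective morphism $\pi\colon P\to B$, of one of two kinds:
\begin{enumerate}[\rm(a)]
\item $\Gamma=\bZ/p$, $B=\Gm$, and $E=P\to B$ is the connected cover of degree $p$;
\item $\Gamma=\PGL_p$, $B=\Gm^2$, and $E$ and $P$ are the torsor and the Severi--Brauer scheme of the symbol algebra $(x,y)_p$.
\end{enumerate}
In both cases there is a $B$-morphism $E\to P$. The projection $P\times_BP\to P$ is Zariski locally trivial, with fiber $p$ points or $\bP^{p-1}$. Every closed point of the generic fiber of $\pi$ has degree divisible by $p$.

\begin{theorem}\label{koszul}
There is a compact dualizable object $\cK$ of $\SH(B)$, killed by a power of $p$, whose pull-back to $E$ is zero and whose motive in $\DM(B,\bZ)$ is nonzero.
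\end{theorem}

\begin{remark}
Nonzero {\it motives} that vanish on a cyclic cover are well known. They come from acyclic complexes of permutation modules: see \cite{BG}. We need a finite {\it spectrum}, and Smith theory forbids the corresponding object in topology. The idea of working modulo $\tau$ is suggested by Burklund, Hahn and Senger \cite{BHS}, who show over $\mathbb R$ that the cofiber of a twisted form of $\tau$ is linear over the constant Mackey functor $\bZ_2$. Passing to a high power to kill obstructions is the device of Hopkins and Smith \cite{HS}.
\end{remark}

\begin{construction}
We use Morel's results \cite{Mo} that the sphere spectrum is connective, that its zeroth homotopy sheaves are given by Milnor--Witt $K$-theory, and that sections of a homotopy sheaf on a smooth connected scheme inject into the generic stalk.

(i) An embedding $\bZ/p^\infty\subset\bC^\times=\pi_0(\Sigma^\infty\Gm)(\bC)$ lifts to a class in $\pi_1$ of the $p$-completion of $\Sigma^\infty\Gm$. Reducing modulo $p$ and desuspending, we get a map $\one/p\to\Sigma^\infty\Gm[-1]/p$. Its motive is the map $\tau\colon\bZ/p\to\bZ/p(1)$ given by a primitive $p$-th root of unity. Let $C\tau$ be its cofiber. By \cite{Bu} we may fix $r$ such that $A=\one/p^r$ is an $\mathbb E_2$-ring. We put
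\[
F=C\tau\wedge A,\qquad R=F\wedge F^\vee,
\]
and use the same letters for the pull-backs of these spectra to $B$.

(ii) Let $J$ be the cofiber of $P_+\to\one$ in $\SH(B)$. It is dualizable. Zariski locally on $P$, it has a filtration with quotients $\one\{a_i\}[1]$, $1\le i\le p-1$, where $a_i=0$ in case (a) and $a_i=i$ in case (b). Put $a=\sum a_i$. In the $p$-local category, $\Sym^{p-1}J$ is a summand of $J^{p-1}=J^{\wedge(p-1)}$, and we define
\[
Q=(\Sym^{p-1}J)\{-a\}[1-p].
\]
As $-1$ is a square, the symmetry of $\one\{a_i\}[1]$ is $-1$, so its $j$-th symmetric power vanishes for $2\le j<p$. The induced filtration of $\Sym^{p-1}J$ therefore has just one nonzero quotient, namely $\one\{a\}[p-1]$. Thus {\it $Q$ is equivalent to the $p$-local unit Zariski locally on $P$}.

(iii) Let $C_m$ be the fiber of $\one\to J^m$. It is the colimit of the objects $P^I_+$, where $I$ runs over the nonempty subsets of $\{1,\dots,m\}$ and the powers are taken over $B$.
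\end{construction}

\begin{proof}[Proof of Theorem \ref{koszul}]
Choose $m$ large. By Lemma \ref{skeleton} below, for arbitrarily large $n$ there is a map $C_m\wedge F\to Q^n\wedge F$ whose restriction to a vertex $P_+\wedge F$ is adjoint to an equivalence over $P$. The obstruction to extending it along $C_m\to\one$ lies in $[J^m[-1]\wedge F,Q^n\wedge F]$, which is zero by Lemma \ref{obstruction}. We obtain a map
\[
u\colon F\to Q^n\wedge F
\]
which is an equivalence over $P$, and hence over $E$. Let $\cK$ be its cofiber. Since $Q^n\wedge F$ is a summand of a twist and shift of $J^{n(p-1)}\wedge F$, the object $\cK$ is compact, dualizable and killed by a power of $p$.

Suppose that its motive is zero. We pass to $K=\bC(B)$. Let $\mathcal X$ be the cone of $M(\check C(P_K))\to\bZ$, where $\check C$ denotes the \v Cech nerve. Then $M(P_K)\otimes\mathcal X=0$. So $\bZ\to M(J)$ becomes an isomorphism after tensoring with $\mathcal X$, and $p$-locally the same holds for its $(p-1)$-st symmetric power. Hence $u$ gives an isomorphism
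\[
M(F)\otimes\mathcal X\cong M(F)\otimes\mathcal X(-an)[-2an-n(p-1)].
\]
The object $M(F)\otimes\mathcal X$ is bounded below for the homotopy $t$-structure. This $t$-structure is nondegenerate, and tensoring with $\bZ(1)[1]$ is $t$-exact. As $an+n(p-1)>0$, we conclude that $M(F)\otimes\mathcal X=0$.

Now $M(C\tau)$ is a summand of $M(F)$, so $\tau\colon\mathcal X/p\to\mathcal X/p\,(1)$ is an isomorphism. The same argument gives $\mathcal X/p=0$. But $\Hom(\bZ,\mathcal X/p)$ is the cokernel of the degree map $CH_0(P_K)\to\bZ/p$, which is $\bZ/p$. This contradiction proves the theorem, subject to the three lemmas that follow.
\end{proof}

\begin{lemma}\label{skeleton}
For each $m$ there is an integer $e>0$ with the following property. For every positive multiple $n$ of $e$, there is a map $C_m\wedge A\to Q^n\wedge A$ whose restriction to each $P^I_+\wedge A$ is adjoint to an equivalence over $P^I$.
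\end{lemma}
\begin{proof}
For a smooth $\bC$-scheme $U$, let $\cB(U)$ be the space of $A$-modules in $\SH(U)$ that are Nisnevich locally equivalent to $A$. Since $A$ is an $\mathbb E_2$-ring, the smash product over $A$ makes $\cB$ a sheaf of monoids. It is grouplike, because its sheaf of components is trivial. Its other homotopy sheaves are $\pi_1\cB=(\pi_0A)^\times$ and $\pi_i\cB=\pi_{i-1}A$ for $i\geq2$.

The sheaves $\pi_{i-1}A$ are killed by $p^r$. The value of $\pi_0A$ on a field $K\supset\bC$ is $GW(K)/p^r$, and every $x\in GW(K)$ of rank zero satisfies $2x=x^2=0$. So $(\pi_0A)^\times$ has finite exponent as well. Smooth schemes have finite Nisnevich cohomological dimension. The descent spectral sequence therefore shows that each group $\pi_i(\cB(P^I))$ has finite exponent. The same follows for the group $\pi_0\lim_I\cB(P^I)$, since the limit is finite.

Let $e$ be the exponent of this group. The module $Q\wedge A$ defines an element of it, whose $n$-th power is the class of $Q^n\wedge A$. If $e\mid n$, we get a coherent system of equivalences $A\to Q^n\wedge A$ over the schemes $P^I$. This is the required map.
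\end{proof}

\begin{lemma}\label{bound}
For each $d$ there is an integer $c$ such that $[U_+\{w\}[s],R]=0$ for all $w\in\bZ$, all $s>c$, and all smooth $\bC$-schemes $U$ of dimension at most $d$.
\end{lemma}
\begin{proof}
By Morel's injectivity and the descent spectral sequence, we may replace $U$ by the spectrum of a function field $K$ of transcendence degree at most $d$. By the norm residue theorem \cite{V11}, the map $\tau\colon H^{i,j-1}(K,\bZ/p)\to H^{i,j}(K,\bZ/p)$ is injective, and it is bijective unless $0\le i=j\le d$. It follows that $\Hom_K(\bZ(w)[2w+s],M(C\tau))=0$ for all $w$ and all $s>d$.

The motive of $R$ is a finite extension of twists and shifts of $M(C\tau)$. The slices of the sphere spectrum have the form
\[
s_q\one\simeq\bigoplus_{i\geq0}H(A_{i,q})\{q\}[-i],
\]
where $H(A_{i,q})$ represents motivic cohomology with coefficients in a finitely generated abelian group $A_{i,q}$: see \cite[Theorem 2.12]{RSO}. So there is a constant $c$, independent of $q$ and $w$, such that $[\one\{w\}[s],s_q\one\wedge R]_K=0$ for $s>c$.

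For such $s$, every element of $[\one\{w\}[s],R]_K$ lifts to $f_q\one\wedge R$ for all $q$. Since $R$ is finite, the element lies in every step of the slice filtration of $R$. Levine \cite[Theorem 4]{L13} has shown that, for a compact spectrum over a field of characteristic $0$ and finite cohomological dimension, this filtration is eventually zero on each stalk of each homotopy sheaf. Hence the element is zero.
\end{proof}

\begin{lemma}\label{obstruction}
If $m$ and $n$ are sufficiently large, then $[J^m[-1]\wedge F,Q^n\wedge F]=0$.
\end{lemma}
\begin{proof}
Take $c$ from Lemma \ref{bound} for $d=\dim P$. Say that $\cE\in\SH(B)$ has {\it height at most $h$} if $[\one\{w\}[s],\cE\wedge R]=0$ for all $w$ and all $s>h+c$. This property is preserved by extensions, summands and the twists $\{w\}$. The unit has height at most $0$.

Suppose that, Zariski locally on $P$, the object $\cE$ is a finite extension of objects $\one\{w\}[j]$ with $j\le h$. Then $P_+^\vee\wedge\cE=\pi_*\pi^*\cE$ has height at most $h$, by Mayer--Vietoris. So does $P_+\wedge\cE$, since $\pi_\sharp$ differs from $\pi_*$ by the Thom twist of a vector bundle. Locally on $P$, the object $J^i\wedge(J^\vee)^m$ is an extension of objects $\one\{w\}[i-m]$.

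Put $n'=n(p-1)$. The object $Q^n$ is a summand of a twist of $J^{n'}[-n']$. The latter is an extension of $\one[-n']$ and the objects $P_+\wedge J^i[1-n']$, $0\le i<n'$. After smashing with $(J^\vee)^m$, each of these last objects has height at most $i+1-n'-m\le-m$. Next, $(J^\vee)^m$ is an extension of $\one$ and the objects $P_+^\vee\wedge(J^\vee)^i[-1]$, $0\le i<m$, so $(J^\vee)^m[-n']$ has height at most $-n'$.

Thus $(J^\vee)^m\wedge Q^n$ has height at most $-\min(m,n')$. The group in question is $[\one[-1],(J^\vee)^m\wedge Q^n\wedge R]$, and it vanishes when $\min(m,n')>c+1$.
\end{proof}

\section{\bf From spectra to invariant hypersurfaces}

\begin{definition}
A {\it pair} over $B$ is a smooth affine $B$-scheme $Y$ together with a function $g\colon Y\to\bA^1_B$ that is smooth along its zero scheme $Y_0$, which may be empty. Morphisms of pairs are $B$-morphisms compatible with the functions. We write $M_B(Y,g)=M_B(Y,Y_0)\in\DM(B,\bZ)$, and $M(Y,g)$ for the corresponding motive over $\bC$.
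\end{definition}

\begin{proposition}\label{pair}
Let $\Gamma$ be $\bZ/p$ or $\PGL_p$. There are a pair $(\overline Y,g)$ over $\bC$, with $\overline Y$ connected, and a $\Gamma$-torsor $Y'\to\overline Y$, such that
\begin{enumerate}[\rm(i)]
\item $M(Y',g)=0$, and
\item $M(\overline Y,g)$ is killed by a power of $p$ and has nonzero integral motivic cohomology.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{realize} below to $\cE=\cK\wedge\cK^\vee$, with $\cK$ as in Theorem \ref{koszul}. Call the resulting pair $(\overline Y,g)$, and put $Y'=\overline Y\times_BE$. Then (i) holds because $\cK$ vanishes on $E$. Since $M(\cK)\neq0$, the evaluation map $M(\cE)\to\bZ$ in $\DM(B,\bZ)$ is nonzero. By adjunction it gives a nonzero motivic cohomology class of $M(\overline Y,g)$.
\end{proof}

\begin{lemma}\label{realize}
For every compact $\cE\in\SH(B)$ there is a pair $(Y,g)$ over $B$, with $Y$ connected, such that $M_B(Y,g)$ is a finite nonempty direct sum of twists and shifts of $M(\cE)$.
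\end{lemma}
\begin{proof}
{\it Step 1: a cube of schemes.} Some twist of $\cE$ comes from a compact $S^1$-spectrum \cite{Ro}. The category of $S^1$-spectra is the quotient of the category of presheaves of spectra on smooth affine $B$-schemes by a subcategory generated by compact objects; see \cite{AHW} for the affine site. We apply the theorems of Neeman and Thomason \cite{Ne}, \cite{Th}. After twice replacing the object by its sum with its suspension, it is the image of a finite cell presheaf of spectra. A suspension of that is the suspension spectrum of a finite pointed presheaf of spaces.

An attaching map of a cell $U\times\Delta^j$ is represented by a simplicial map after subdividing $\partial\Delta^j$. So this presheaf is represented by a pointed simplicial smooth affine $B$-scheme $Z_\bullet$, which is $k$-skeletal for some $k$. By \cite[Lemma 1.2.4.17]{HA}, the motive of $Z_\bullet$ is the colimit of the $M_B(Z_{|I|-1})$ over the nonempty subsets $I\subset\{0,\dots,k\}$. Put $B$ at the vertex $I=\emptyset$, and give each vertex the function $1$. We obtain a strictly commutative cube of pairs whose total cofiber is a sum of twists and shifts of $M(\cE)$.

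{\it Step 2: the cone of a closed immersion.} Let $(X,g)\to(Y,g)$ be a closed immersion of pairs. Let $D=D_XY\to Y\times\bA^1$ be the deformation to the normal bundle $\nu$, with parameter $t$. The function $g-t$ is smooth on $\{t\neq0\}=Y\times\Gm$. On $\{t=0\}=\nu$ it is the pull-back of $g|_X$. So $(D,g-t)$ is a pair, and its zero scheme is transversal to $\{t=0\}$.

The map $(D,g-t)\to(Y\times\bA^1,g-t)$ is an isomorphism where $t\neq0$. The motive of its target is zero, since the zero scheme there is the graph of $g$. Comparing the Gysin triangles for the divisors $\{t=0\}$, and using $M_B(\nu,g)=M_B(X,g)$, we get
\begin{equation}\label{conepair}
M_B(D,g-t)\cong\cone\bigl(M_B(X,g)\to M_B(Y,g)\bigr)(1)[1].
\end{equation}
The normal bundles of these divisors are trivialized by $t$, and the purity isomorphism is a zigzag of natural maps. Hence \eqref{conepair} is an equivalence of functors on the category of closed immersions of pairs.

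{\it Step 3: induction.} Regard a cube of pairs as a map $X_\bullet\to Y_\bullet$ between two of its faces. Choose closed embeddings $X_b\subset\bA^{n_b}_B$. Replace $Y_a$ by $Y_a\times\prod_{a\to b}\bA^{n_b}$, the product being over all vertices $b$ receiving an arrow from $a$, including $a$ itself. This is functorial in $a$, does not change the motives, and makes each $X_a\to Y_a$ a closed immersion. Step 2 now gives a cube of one dimension less, with the same total cofiber up to a twist and a shift. The terminal vertex remains connected. Repeating this, we arrive at a single pair.
\end{proof}

\begin{construction}\label{hyp}
Let $G$ be a complex reductive group. Let $(Y,g)$ be an equidimensional pair over $\bC$ on which $G$ acts with finite stabilizers, fixing $g$. Choose an equivariant closed embedding of $Y$ in a representation $V$, of positive codimension $c$ and with normal bundle $\nu$. Extend $g$ to an invariant polynomial on $V$, and choose a finite dimensional $G$-stable subspace $V'\subset\cO(V)$ that generates the ideal of $Y$. As in the Cayley trick, we form the invariant hypersurface
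\[
X=\{(v,y)\in V\times V'\mid y(v)+g(v)=0\}.
\]
\end{construction}

\begin{proposition}\label{hypersurface}
The variety $X$ is smooth, and has the following properties.
\begin{enumerate}[\rm(i)]
\item $\tM(X\git G)[1]\cong\cone\bigl(\theta(\nu|_{Y_0},Y_0)\to\theta(\nu,Y)\bigr)$.
\item If $M(Y,g)=0$, then $V$ and $V'$ can be chosen so that $X$ is $\bA^1$-contractible.
\end{enumerate}
\end{proposition}
\begin{proof}
Over $V-Y$ the projection $X\to V$ is a bundle of affine spaces. The inverse image of $Y$ is $Y_0\times V'$. The equation of $X$ restricts to $g$ on $Y\times V'$, and $dg\neq0$ along $Y_0$. Hence $X$ is smooth and the projection is transversal to $Y$.

(i) The open set $V-Y$ is saturated. Over each affine open subset of its quotient, the affine bundle $X\to V$ has an equivariant section, because $G$ is reductive. Contracting to such sections and using Mayer--Vietoris, we see that $X\git G\to V\git G$ is a $\bZ$-equivalence over the complement of $Y\git G$. Also $V\git G$ is $\bZ$-acyclic. So $\tM(X\git G)[1]$ is the cone of $\theta(X,Y_0\times V')\to\theta(V,Y)$. Now apply Lemma \ref{purity} and contract $V'$.

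(ii) Part (i) for the trivial group gives $\tM(X)[1]\cong M(Y,g)(c)[2c]=0$. Choose a base point of $X$. The functor $M$ is conservative on compact objects of $\SH(\bC)$ by \cite{Ba}, so $\Sigma^\infty X=0$. As $X$ is compact, $(\bP^1)^{\wedge k}\wedge X$ is $\bA^1$-contractible for some $k$: see \cite[Theorem 5.2]{V98}.

Add to $V$ a trivial summand with coordinate $z$, and add $z$ to $V'$. The equation of $X$ becomes $y(v)+g(v)+zz'=0$. This is the affine deformation space of $X$ in $V\times V'$, which is $\bA^1$-weakly equivalent to $\bP^1\wedge X$ by the theorem of Asok, Dubouloz and {\O}stv{\ae}r \cite{ADO}. Doing this $k$ times proves (ii).
\end{proof}

\section{\bf Applications to the Conner conjecture}

\begin{theorem}\label{main}
Let $G$ be a complex reductive group with maximal torus $T$, let $W=N_G(T)/T$, and let $p$ be a prime. The following are equivalent.
\begin{enumerate}[\rm(i)]
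\item $p$ does not divide $|W|$.
\item For every $G$-map $X\to Y$ of smooth affine varieties which is a $\bZ_{(p)}$-equivalence, the map $X\git G\to Y\git G$ is a $\bZ_{(p)}$-equivalence.
\item For every $\bA^1$-contractible smooth affine $G$-variety $X$, the quotient $X\git G$ is $\bZ_{(p)}$-acyclic.
\end{enumerate}
If $p$ divides $|W|$, some representation of $G$ contains a smooth $\bA^1$-contractible invariant hypersurface $X$ such that the reduced integral motivic cohomology of $X\git G$ is nonzero and killed by a power of $p$.
\end{theorem}
\begin{proof}
Assume (i), and let $f$ be a map as in (ii). Then $f\git T$ is a $\bZ_{(p)}$-equivalence by Theorem \ref{torus}. So is $f\git N$ by Lemma \ref{transfer}, and so is $f\git G$ by Theorem \ref{normalizer}. Taking $Y$ to be a point shows that (ii) implies (iii). It remains to prove the last statement.

{\it The choice of a subgroup.} The order of $W$ is the product of $|\pi_0G|$ and the order of the Weyl group of $G^\circ$. If $p$ divides $|\pi_0G|$, we may replace $G$ by its finite quotient $\pi_0G$, and we choose a subgroup $L\cong\bZ/p$.

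Otherwise $p$ divides the order of the Weyl group of a simple factor of $G^\circ$. By inspection, either the Dynkin diagram of that factor contains $A_{p-1}$, or the factor is $G_2$ and $p=3$. In the latter case take $L=\SL_3\subset G_2$. In the former, let $L$ be the derived group of a Levi subgroup of type $A_{p-1}$, so that $L$ is $\SL_p$ or $\PGL_p$.

In every case $G\to G/L$ is Zariski locally trivial. This is clear for finite $G$, and $\SL_p$ is special. If $L=\PGL_p$, it is a direct factor of the Levi subgroup, and the big cell provides a local section.

{\it The variety.} Let $\Gamma$ be $\bZ/p$ in the finite case and $\PGL_p$ otherwise. Take $Y'\to\overline Y$ and $g$ from Proposition \ref{pair}, and let $L$ act on $Y'$ through $\Gamma$. Put $Y=G\times^LY'$. This is smooth and affine, its stabilizers are finite, and $Y\git G=\overline Y$. The pair $(Y,g)$ is Zariski locally trivial over $G/L$ with fiber $(Y',g)$, so $M(Y,g)=0$. Proposition \ref{hypersurface}(ii) gives an $\bA^1$-contractible hypersurface $X$. In view of Proposition \ref{pair}(ii), it suffices to show that, for some $b$,
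\begin{equation}\label{final}
\tM(X\git G)[1]\cong M(\overline Y,g)(b)[2b].
\end{equation}

{\it The motive of the quotient.} If $L=\Gamma$, then $G$ acts freely on $Y$, and $\nu\git G$ is a vector bundle over $\overline Y$. So \eqref{final} follows from Proposition \ref{hypersurface}(i) and the Thom isomorphism.

Suppose that $L=\SL_p$. Write $\nu|_{Y'}=\nu_0\oplus\nu_1$, where $\nu_0$ is the part fixed by the center $\mu_p$. The bundle $\nu_0$ descends to a vector bundle on $\overline Y$, of rank $b$ say, and $\nu_1\git L$ contracts to $\overline Y$. Let $U$ be the complement of the zero section in $\nu_1$. Proposition \ref{hypersurface}(i) and the Thom isomorphism for $\nu_0$ give
\[
\tM(X\git G)[1]\cong\cone\bigl(M(U/L,g)\to M(\overline Y,g)\bigr)(b)[2b],
\]
where $M(-,g)$ still denotes the motive relative to the zero scheme of $g$. Since $M(Y',g)=0$, the Gysin triangle of $\nu_1$ gives $M(U,g)=0$. As $p$ is prime, $\SL_p$ acts freely on $U$, so $U\to U/L$ is a Zariski locally trivial torsor. Therefore $M(U/L,g)$ is the colimit of the simplicial object $M(U,g)\otimes M(L)^{\otimes\bullet}$, and it vanishes. This proves \eqref{final}.
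\end{proof}

\begin{corollary}\label{cor}
Let $G$ be a complex reductive group.
\begin{enumerate}[\rm(i)]
\item The quotients of all $\bA^1$-contractible smooth affine $G$-varieties are $\bZ$-acyclic if and only if $G$ is a torus.
\item For any algebraic action of $G$ on $\bA^n$, linearizable or not, the quotient is $\bZ[1/|W|]$-acyclic. If $G$ is a torus, the fixed locus is $\bZ$-acyclic as well, so its Chow groups vanish in positive codimension.
\item If $p$ divides $|W|$, there is a smooth affine $G$-variety $X$ such that $X\git T$ is $\bZ$-acyclic and $X\git G$ is not $\bZ_{(p)}$-acyclic.
\end{enumerate}
\end{corollary}
\begin{proof}
The group $W$ is trivial exactly when $G$ is a torus. A compact motive with coefficients in $\bZ[1/|W|]$ vanishes if it vanishes at each prime not dividing $|W|$. All three statements now follow from Theorems \ref{torus} and \ref{main}.
\end{proof}

\begin{remark}
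By \cite{KPR}, the quotients constructed in Theorem \ref{main} are topologically contractible. This agrees with \eqref{final}, since $C\tau$ has trivial Betti realization. We do not claim that our hypersurfaces are isomorphic to affine spaces, and we do not know whether $|W|$ must be inverted in Corollary \ref{cor}(ii).
\end{remark}

\end{document}
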